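\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dn}{d^{\nabla}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title[Quasi-Einstein manifolds without the gradient assumption]{Closed quasi-Einstein manifolds with harmonic Weyl curvature, without the gradient assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify closed $m$-quasi-Einstein manifolds $(M^n,g,X)$ with harmonic Weyl curvature, for all $n\ge3$, all finite $m\geq 2$ and an arbitrary vector field $X$. We prove that $X$ is a gradient or is parallel. As a consequence, no closed cross-section of a rotating vacuum extremal horizon in spacetime dimension at least five has harmonic Weyl curvature, whatever the cosmological constant. In particular, none is locally conformally flat.
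\end{abstract}

\maketitle

\section{Introduction}

A connected Riemannian manifold $(M^n,g)$ with a vector field $X$ is called \emph{quasi-Einstein} if
\begin{equation}\label{qe}
Ric+\frac12\mathcal L_Xg-\frac1m X\otimes X=\lambda g
\end{equation}
for constants $m\ne0$ and $\lambda$. It is \emph{trivial} if $X=0$, and \emph{gradient} if $X=\nabla f$. The equation arises in three settings:
\begin{itemize}
\item For an integer $m>1$, the gradient solutions are the bases of Einstein warped products with $m$-dimensional fibre \cite{Besse,KK,CSW}.
\item For $m=2$ and arbitrary $X$, it is the equation induced by the vacuum Einstein equations on a cross-section of an extremal horizon in $n+2$ dimensions \cite{KL}. The horizon is \emph{static} if $dX=0$; otherwise we call it \emph{rotating}.
\item For $m=\infty$ it is the Ricci soliton equation.
\end{itemize}

Gradient solutions are well understood under conditions on the Weyl tensor $W$. Catino-Mantegazza-Mazzieri-Rimoldi \cite{CMMR} treated the locally conformally flat case. Catino \cite{Ca} and He-Petersen-Wylie \cite{HPW} treated harmonic Weyl curvature together with a radial vanishing condition on $W$. That extra condition was removed by Shin \cite{Shin} for $n=4$ and by Cao-Li-Siene \cite{CLS} for $n\ge5$, following work of Kim \cite{Kim,Kim2} and Li \cite{Li} on gradient solitons.

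All of these arguments start from the level sets of $f$. For closed Ricci solitons this loses nothing, because they are gradient by Perelman's theorem \cite{Pe}. For finite $m$ the analogue of Perelman's theorem is false, as the extremal Kerr and Myers-Perry horizons show, and the results above say nothing about rotating horizons. What is known in general is due to Dunajski-Lucietti \cite{DL}, Colling-Dunajski-Kunduri-Lucietti \cite{CDKL} and Colling-Dunajski \cite{CD}: for $m\ge2$, a closed non-gradient solution has a Killing field preserving $X$. Closed solutions for which $X$ is assumed closed but not exact were classified by Bahuaud-Gunasekaran-Kunduri-Woolgar \cite{BGKW} and Wylie \cite{Wy}.

Our main result classifies the closed solutions with harmonic Weyl curvature, with no assumption on $X$. For $n=3$, harmonic Weyl curvature means that the Cotton tensor vanishes.

\begin{theorem}\label{main}
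Let $(M^n,g,X)$, $n\ge3$, be a closed quasi-Einstein manifold with harmonic Weyl curvature and $2\le m<\infty$. Then $X$ is a gradient or is parallel. More precisely, one of the following holds:
\begin{enumerate}
\item[{\rm (1)}] $X=0$ and $g$ is Einstein.
\item[{\rm (2)}] $\lambda<0$, the universal cover is the Riemannian product of a line $(\mathbb R,dt^2)$ and an Einstein manifold with constant $\lambda$, and $X=\sqrt{-m\lambda}\,\partial_t$.
\item[{\rm (3)}] $\lambda>0$, the universal cover is $\mathbb S^n$ with a rotationally symmetric metric $dt^2+\psi^2(t)g_{\mathbb S^{n-1}}$, and $X=\nabla f$ with $f=f(t)$ nonconstant.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{horizon}
In spacetime dimension at least five, and for any cosmological constant, a vacuum extremal horizon having a closed cross-section with harmonic Weyl curvature is static. In particular, a closed cross-section of a rotating vacuum extremal horizon is never locally conformally flat.
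\end{corollary}

\begin{remark}
All three types occur; examples of type (3) are due to B\"ohm \cite{Bo}. The dimension bound in Corollary \ref{horizon} is sharp, since the Kerr horizon, like every surface, is locally conformally flat.
\end{remark}

\begin{remark}
A complete solution with $\lambda>0$ and $0<m<\infty$ is compact \cite{Qian,Lim}. So Theorem \ref{main} also classifies the complete solutions with $\lambda>0$.
\end{remark}

\begin{remark}
The new statement is that $X$ is a gradient or is parallel; the description of the gradient case then comes from \cite{CLS,HPW}. In the new statement, $m\ge2$ is used only to obtain the decomposition \eqref{dec}, and the rest of its proof needs only $m>0$. We do not treat general solutions with $0<m<2$, nor noncompact non-gradient solutions.
\end{remark}

\noindent{\bf Organization of the Paper.}
Section 2 writes $X$ in terms of a Killing field $K$ and a positive function $w$, and derives the basic curvature identity. In Section 3 we show that $|K|$ is locally a function of $w$. In Section 4 we show that $K$ is hypersurface orthogonal and reduce the problem to periodic solutions of a system of ordinary differential equations. Sections 5 and 6 rule these out, according to the number of principal curvatures of the level sets of $w$. Section 7 completes the classification.

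\section{Preliminaries}

\subsection{Notation}
We identify vectors with $1$-forms and symmetric $2$-tensors with endomorphisms. The curvature tensor is normalized so that $R(a,b,a,b)$ is the sectional curvature of an orthonormal pair. For a $1$-form $\alpha$ and a $2$-tensor $S$, put
\begin{align*}
\dn S(a,b,c)&=\nabla_aS(b,c)-\nabla_bS(a,c),\\
(\alpha\wedge S)(a,b,c)&=\alpha(a)S(b,c)-\alpha(b)S(a,c).
\end{align*}
The Ricci identity reads $\dn(\nabla\alpha)=R(\cdot,\cdot,\cdot,\alpha)$. The Kulkarni-Nomizu product of a symmetric $S$ with $g$ is given by
\[
(S\odot g)(\cdot,\cdot,\cdot,x)=-x\wedge S-Sx\wedge g .
\]
Harmonic Weyl curvature means that $Ric-\frac{\mathrm{scal}}{2(n-1)}g$ is a Codazzi tensor, that is, it is annihilated by $\dn$. For $n\geq4$ this is equivalent to $\operatorname{div}W=0$.

\subsection{The Killing field of a closed quasi-Einstein manifold}
The following is proved in \cite{DL} and the appendix of \cite{CDKL} for $m=2$, and in \cite[Section 2]{CD} for $m>2$. In those papers the function is $\Gamma=w^2$ and the Killing field is $2K$.

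\begin{theorem}[\cite{DL,CDKL,CD}]
Let $(M,g,X)$ be a closed quasi-Einstein manifold with $m\ge2$. There are a smooth function $w>0$ and a Killing field $K$, possibly zero, such that
\begin{equation}\label{dec}
X=m\Big(\frac K{w^2}-\frac{\nabla w}w\Big),\qquad K(w)=0 .
\end{equation}
Moreover, for a constant $\mu$,
\begin{gather}
Ric=\lambda g+m\Big(\frac{\nabla^2w}w+\frac{K\otimes K}{w^4}\Big),\label{ric}\\
w\Delta w+(m-1)|\nabla w|^2+\lambda w^2-\frac{2|K|^2}{w^2}=\mu.\label{mu}
\end{gather}
\end{theorem}

In harmonic coordinates, \eqref{mu}, \eqref{ric} and $\Delta K=-Ric(K)$ form a quasilinear system for $(w,g,K)$ whose principal symbol is triangular with Laplace symbols on the diagonal. Hence $w$, $g$ and $K$ are real analytic, as in the gradient case \cite{HPW}.

Where $K\ne0$ we set
\begin{gather*}
h=|K|,\qquad T=K/h,\qquad y=h^2/w^4,\\
v=\nabla\log w,\qquad u=\nabla\log h,\qquad p=u-v,
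\end{gather*}
and
\[
P=\frac{Ric-\lambda g}m=\nabla v+v\otimes v+y\,T\otimes T,\qquad
j=\frac{\mathrm{scal}}{2m(n-1)},\qquad q=m+n-2 .
\]
Thus $dy=2y(p-v)$, and harmonic Weyl curvature means $\dn P=dj\wedge g$. Write
\[
\nabla K=h\,(u\otimes T-T\otimes u+\Omega),
\]
where $\Omega$ is a $2$-form with $\Omega(T,\cdot)=0$. We use the standard identities for Killing fields
\begin{equation}\label{kil}
\begin{aligned}
\nabla_c(\nabla K)(a,b)&=R(a,b,K,c),\\
h^{-1}\nabla^2h(a,b)&=\langle\Omega a,\Omega b\rangle-R(T,a,T,b)\qquad(a,b\perp T).
\end{aligned}
\end{equation}

\subsection{First consequences of harmonic Weyl curvature}
From now on $(M,g,X)$ is as in Theorem \ref{main}, and $U=\{K\neq0,\ \nabla w\ne0\}$.

\begin{lemma}\label{basic}
Put $\Omega^*(a,b,c)=2\Omega(a,b)T(c)+T(b)\Omega(a,c)-T(a)\Omega(b,c)$. Where $K\ne0$,
\begin{equation}\label{Rv}
R(\cdot,\cdot,\cdot,v)=v\wedge P+dj\wedge g-3y\,p\wedge(T\otimes T)-y\,\Omega^*.
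\end{equation}
On $U$ there is a function $\tau$ such that, with $z_0=\lambda+\tr P+(n-1)\tau$ and $Z=qP+z_0g$,
\begin{equation}\label{Zv}
\Omega(v,\cdot)=0,\qquad dj=Pv+\tau v,\qquad Zv=3yp.
\end{equation}
Moreover, $T$ is an eigenvector of $P$ with eigenvalue $P_T=\langle u,v\rangle+y$, and
\begin{equation}\label{PT}
dP_T=(P-P_T)u+dj,\qquad \Omega\circ(P-P_T)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Direct differentiation gives
\begin{align*}
\dn(w^{-1}\nabla^2w)&=R(\cdot,\cdot,\cdot,v)-v\wedge w^{-1}\nabla^2w,\\
\dn(w^{-4}K\otimes K)&=y(3u-4v)\wedge(T\otimes T)+y\,\Omega^*.
\end{align*}
The sum is $dj\wedge g$, which proves \eqref{Rv}. Insert $v$ in the third slot of \eqref{Rv}. The vectors $v$, $Pv$, $dj$ are orthogonal to $T$, so we get $\Omega(v,\cdot)=0$ and $(Pv-dj)\wedge v=0$. This defines $\tau$. The trace of \eqref{Rv} over the first and third slots is
\[
\lambda v+mPv=Pv-(\tr P)v-(n-1)dj+3yp,
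\]
which is $Zv=3yp$. Next, $[K,v]=0$ gives $\nabla_Tv=h^{-1}\nabla_vK=\langle u,v\rangle T$.

Finally, $S=P-jg$ is Codazzi and $\mathcal L_KS=0$. Hence
\[
\nabla_aS(K,c)=\nabla_KS(a,c)=-S(\nabla_aK,c)-S(a,\nabla_cK),
\]
that is, $\nabla_a(SK)=\nabla_{Sa}K$. Since $SK=(P_T-j)K$, the components of this identity along $T$ and $T^\perp$ are \eqref{PT}.
\end{proof}

\begin{lemma}\label{fnw}
On $U$, the functions
\[
t=\tau+2j,\qquad \varphi=q|v|^2-3y,\qquad \chi=|v|^2+\tau
\]
and $z_0$ are locally functions of $w$. With a dot for $d/d\log w$,
\[
\dot z_0=(n-1)\dot t,\qquad \dot\varphi=-2(\varphi+z_0),\qquad \dot\chi=\dot t-2\chi .
\]
\end{lemma}

\begin{proof}
We have $d|v|^2=2Pv-2|v|^2v$. By \eqref{Zv} this gives $d\varphi=-2(\varphi+z_0)v$ and $d\chi=dt-2\chi v$. Also, $\tr P-2(n-1)j$ is constant, and so $z_0-(n-1)t$ is constant.
\end{proof}

\section{The local structure: $|K|$ is a function of $w$}

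In the gradient case, $v$ is automatically an eigenvector of the Ricci tensor. Here \eqref{Zv} shows that this holds only if $u$ and $v$ are parallel. We now prove that they are.

\begin{theorem}\label{dep}
On $U$ we have $dw\wedge dh=0$.
\end{theorem}

Suppose, for the rest of this section, that $u$ and $v$ are independent on an open set. We shrink this set freely. We may then assume that $\cV=\operatorname{span}\{v,Pv,P^2v,\dots\}$ has constant rank. By Lemma \ref{basic}, $\cV$ contains $p$ and $u$, is orthogonal to $T$, and is annihilated by $\Omega$. Put $\sigma=P_T+\tau$.

\begin{lemma}\label{rank}
The bundle $\cV$ has rank two, and
\begin{equation}\label{dp}
\nabla p=\sigma g-Z-u\otimes u+v\otimes v\qquad\text{on }TM\times\cV .
\end{equation}
If $S=\tr(Z|_\cV)$, then
\begin{equation}\label{E1}
(Z-S)u=q\,dj+(n-2)\dot t\,v .
\end{equation}
Moreover, $S=Z(T,T)$ if $n=3$, and $\dot t=0$ if $n\ge4$.
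\end{lemma}

\begin{proof}
Consider the algebraic curvature tensor $\cZ=R+(P+\frac\tau2g)\odot g$. Its Ricci contraction is $Z$, and \eqref{Rv} says that
\begin{equation}\label{Zcal}
\cZ(\cdot,\cdot,\cdot,v)=-3y\,p\wedge(T\otimes T)-y\,\Omega^*.
\end{equation}
We also have
\begin{equation}\label{cyc}
\cZ(a,b,c,Px)+\cZ(b,x,c,Pa)+\cZ(x,a,c,Pb)=0 .
\end{equation}
For $R$, this is the usual integrability condition of the Codazzi equation (see \cite{DS}). For the Kulkarni-Nomizu term it is immediate.

Induction on $i$, with $x=P^iv$ in \eqref{cyc}, now gives
\begin{equation}\label{null}
\cZ(a,b,c,x)=0\qquad\text{for }a,b,c\perp T,\ x\in\cV .
\end{equation}
Taking $a=c=T$ in \eqref{cyc} shows that $\cZ(T,\cdot,T,\cdot)$ commutes with $P$. By \eqref{Zcal} it maps $v$ to $3yp=Zv$, so it equals $Z$ on $\cV$. Together with \eqref{kil}, this gives
\[
\nabla u+u\otimes u=P+\sigma g-Z\qquad\text{on }T^\perp\times\cV .
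\]
Subtracting $\nabla v+v\otimes v=P$ proves \eqref{dp} on $T^\perp\times\cV$. Both sides of \eqref{dp} vanish on $T\times\cV$.

Let $E$ be the left side of \eqref{dp} minus the right side. It is symmetric and $E(\cdot,\cV)=0$, so $\dn E=0$ on $\cV\times\cV\times\cV$. On these arguments, \eqref{null} gives $R(\cdot,\cdot,\cdot,p)=p\wedge P+(P+\tau)p\wedge g$. Also $\dn(u\otimes u)=-u\wedge\nabla u$, and likewise for $v$. Therefore
\[
u\wedge Z+\alpha\wedge g=0\quad\text{on }\cV,\qquad
\alpha=(P+\tau)p-\sigma u-d\sigma+q\,dj+dz_0 .
\]
By \eqref{Zv} and \eqref{PT}, $\alpha=q\,dj+(n-2)\dot t\,v$. Let $e_i$ be an orthonormal eigenbasis of $Z|_\cV$. The eigenvalues $Z_i$ are distinct, since $v$ is a cyclic vector. We have just shown that $u(e_i)Z_k+\alpha(e_i)=0$ for all $k\ne i$. As $u\ne0$, the rank is two, and these relations are \eqref{E1}.

If $n=3$, then $\cV=T^\perp$, so $Z(T,T)=\tr\cZ(T,\cdot,T,\cdot)=S$. If $n\ge4$, choose a unit field $Y$ orthogonal to $\cV$ and $T$. For $a,b\in\{e_1,e_2,Y\}$ we have $\langle\nabla_ab,T\rangle=-\Omega(a,b)=0$. So by \eqref{null} each term of
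\[
\nabla_{e_1}\cZ(e_2,Y,e_2,Y)+\nabla_{e_2}\cZ(Y,e_1,e_2,Y)+\nabla_Y\cZ(e_1,e_2,e_2,Y)
\]
vanishes. On the other hand $\cZ=R+(P-jg)\odot g+\frac t2g\odot g$, and the first two summands satisfy the second Bianchi identity. Hence the displayed sum is $dt(e_1)$. Thus $dt(e_1)=0$, and in the same way $dt(e_2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dep}]
We shall show that $|p|^2\le0$, which is absurd. Define functions $\psi,\zeta,\varepsilon,\omega$ by
\[
\langle p,v\rangle=\psi-y,\quad S=3y+3\zeta,\quad \det(Z|_\cV)=3yq\varepsilon,\quad \omega=Z(T,T)-S .
\]
Then $\sigma=\psi+\chi$. The Cayley-Hamilton theorem and $Zv=3yp$ give
\begin{equation}\label{Zp}
Zp=Sp-q\varepsilon v .
\end{equation}
Since $q\,dj=3yp+(q\tau-z_0)v$, equation \eqref{E1} becomes the first of the relations
\begin{equation}\label{rel}
\begin{aligned}
3\zeta+q\varepsilon&=\varphi+z_0-q\chi-(n-2)\dot t,\\
\omega&=\varphi+z_0+q\psi-3\zeta=q(\psi+\chi+\varepsilon)+(n-2)\dot t .
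\end{aligned}
\end{equation}
Pairing \eqref{Zp} with $v$ gives $3y|p|^2=S\langle p,v\rangle-q\varepsilon|v|^2$, that is,
\begin{equation}\label{C}
|p|^2=-y+C_1+\frac{C_2}y,\qquad C_1=\psi-\zeta-\varepsilon,\qquad C_2=\zeta\psi-\frac{\varepsilon\varphi}3 .
\end{equation}
Finally, differentiating $\langle p,v\rangle$ and $|p|^2$ by means of \eqref{dp} and \eqref{Zp}, we obtain
\begin{align}
d\psi&=(\chi-\psi-\varepsilon)\,v-\frac\omega q\,p,\label{dpsi}\\
\tfrac12d|p|^2&=(\chi-3\zeta-2y-|p|^2)\,u+(q\varepsilon+3\zeta-\chi+2y)\,v.\label{dC}
\end{align}
In particular $\psi$ and $|p|^2$ are functions of the independent variables $w$ and $h$.

\smallskip
\emph{Case $n\ge4$.} Put $x=w^{-2}$, so that $y=h^2x^2$, and let $\partial=h\,\partial/\partial h$. Since $\dot t=0$, Lemma \ref{fnw} shows that $z_0$ is constant and that $\chi$ and $\varphi+z_0$ are constant multiples of $x$. Write $\chi=c_1x$ and, using \eqref{rel}, $\zeta=c_2x-q\varepsilon/3$.

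Put $\psi_0=\psi+\chi$. By \eqref{rel} and \eqref{dpsi}, $d\psi_0=-(\psi_0+\varepsilon)u$. So $\psi_0$ and $\varepsilon$ depend only on $h$, and
\begin{equation}\label{psi0}
\partial\psi_0=-\psi_0-\varepsilon .
\end{equation}
With $F=\psi_0+(\frac q3-1)\varepsilon$, formula \eqref{C} now reads
\[
|p|^2=-h^2x^2-(c_1+c_2)x+F-\frac{c_1c_2}{h^2}
+\frac{c_2(\psi_0-\varepsilon)}{h^2x}+\frac{\varepsilon(z_0-q\psi_0)}{3h^2x^2}.
\]
The $v$-component of \eqref{dC} says that $-x\,\partial_x|p|^2=2h^2x^2+(3c_2-c_1)x$. Hence $c_1=c_2$, and the last two terms above vanish. The $u$-component then reduces to
\begin{equation}\label{F}
\partial F+2F=2q\varepsilon .
\end{equation}
On an open set where $\varepsilon\neq0$, the function $\psi_0=z_0/q$ is constant. Then $\varepsilon=-\psi_0$ by \eqref{psi0}, and \eqref{F} gives $\frac q3-2=q$, which is false. So $\varepsilon=0$. Now \eqref{psi0} and \eqref{F} force $\psi_0=0$, and $|p|^2=-(hx+c_1/h)^2\le0$.

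\smallskip
\emph{Case $n=3$.} Here $\omega=0$, so $\psi,\zeta,\varepsilon$ are functions of $w$ by \eqref{dpsi} and \eqref{rel}. Substitute \eqref{C} in \eqref{dC} and compare powers of $y$. This gives
\[
C_1=\chi-3\zeta,\qquad \dot C_1=2(q\varepsilon-C_1),\qquad \dot C_2=-4C_2 .
\]
Thus $\chi=\psi+2\zeta-\varepsilon$. With $\theta=\psi+\zeta$, \eqref{rel} gives $\dot t=-2q\theta$. Using \eqref{dpsi}, Lemma \ref{fnw} and the equation for $\dot C_1$, we find
\begin{align*}
\dot\psi&=2(\zeta-\varepsilon),&
\dot\zeta&=-2\zeta-\tfrac{2q}3(\theta+\varepsilon),\\
\dot\varepsilon&=(2+\tfrac{2q}3)(\theta-2\varepsilon),&
\dot\varphi&=2q\psi-6\zeta .
\end{align*}
This linear system has eigenvalues $0,-2,\nu,\bar\nu$, where
\[
\nu=-(q+2)+i\varpi,\qquad \varpi=\sqrt{q(q+4)/3}.
\]
The pair $(\theta,\varepsilon)$ satisfies a closed subsystem with eigenvalues $\nu,\bar\nu$. An eigenvector for $\nu$ is
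\[
\psi=1,\qquad \zeta=i\varpi,\qquad \varepsilon=\tfrac12(q+2+i\varpi),\qquad \nu\varphi=2q-6\zeta .
\]
On this vector $\nu C_2=2\zeta^2-\frac{2q}3\varepsilon$, which has nonzero imaginary part. If the mode $w^\nu$ were present in our solution, $C_2$ would therefore contain a nonzero multiple of $w^{2\nu}$. But $C_2$ is a multiple of $w^{-4}$. Hence $\theta=\varepsilon=0$, and \eqref{C} gives $|p|^2=-(y+\zeta)^2/y\le0$.
\end{proof}

\section{The equations along a gradient geodesic}

In Sections 4--6 we assume that
\begin{equation}\label{ass}
K\not\equiv0\quad\text{and}\quad w\text{ is not constant},
\end{equation}
and we derive a contradiction. By analyticity, $U$ is dense. The auxiliary letters of Section 3 will be reused with new meanings.

\subsection{The level sets}
By Theorem \ref{dep} and \eqref{Zv}, the unit vector $\nu=v/|v|$ is an eigenvector of $P$; call its eigenvalue $P_\nu$. Hence the integral curves of $\nu$ are geodesics. Locally $w$, $h$, $j$ and, by Lemma \ref{fnw}, $\tau$ are functions of the signed distance $s$ from a level set of $w$. From now on $v=w'/w$, $u=h'/h$ and $p=u-v$ denote scalars, with a prime for $d/ds$. Put
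\[
N=n-2,\qquad \beta=1+\frac mN,\qquad f=P_\nu+\tau,\qquad z=Z(\nu,\nu).
\]
Then \eqref{Zv} reads
\begin{equation}\label{zv}
j'=fv,\qquad zv=3yp .
\end{equation}
Let $\cH=\{\nu,T\}^\perp$ and $L=\nabla\nu|_\cH$, so that $P|_\cH=vL$. Both $T$ and $\cH$ are parallel along $\nu$. For $a,b,c\in\cH$, \eqref{Rv} gives
\begin{equation}\label{curv}
\begin{gathered}
R(a,\nu,b,\nu)=-\langle(vL+f)a,b\rangle,\qquad R(T,\nu,T,\nu)=z-P_T-f,\\
R(a,b,c,\nu)=R(T,a,T,\nu)=0,\qquad vR(a,b,T,\nu)=-2y\,\Omega(a,b).
\end{gathered}
\end{equation}
In particular $L'+L^2=vL+f$, as in the gradient case \cite{Shin,CLS}. The trace of $L$ is a function of $s$, because $\tr P$ is. Differentiating repeatedly, we see that the same holds for all $\tr L^k$. So the eigenvalues $\xi_1,\dots,\xi_N$ of $L$ are functions of $s$. They have orthonormal eigenvectors $Y_i$ that are parallel along $\nu$, and
\begin{equation}\label{ricc}
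\xi_i'+\xi_i^2=v\xi_i+f,\qquad u'+u^2=uv+y+f-z .
\end{equation}
By \eqref{kil},
\begin{equation}\label{KT}
R(T,Y_i,T,Y_i)=|\Omega Y_i|^2-u\xi_i .
\end{equation}

Let $\gamma:\mathbb R\to M$ be the complete geodesic with initial velocity $\nu$ at a point of $U$. By analyticity, along all of $\gamma$ we have $\nabla w=w'\gamma'$ and $K=hT$, where $T$ is parallel and $h$ is now allowed to change sign. The zeros of $h$ are simple, as $K$ is a nonzero Jacobi field. They occur only where $v=0$, since otherwise the flow of $K$ would fix $\gamma$ pointwise.

By \eqref{curv}, the functions $f$, $z$, $P_T$ and $v\xi_i$ extend analytically to $\mathbb R$. We can write $\xi_i=b_i'/b_i$, where $b_i$ is a nonzero solution on $\mathbb R$ of
\begin{equation}\label{lin}
b''=vb'+fb .
\end{equation}
Our identities hold along all of $\gamma$ as identities of meromorphic functions.

\begin{lemma}\label{per}
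The functions $w$, $h^2$ and $\xi_i$ are periodic along $\gamma$, with a common period. If $h\prod b_i$ has no zeros, then it is periodic too.
\end{lemma}

\begin{proof}
By \L ojasiewicz \cite{Lo}, $w$ has finitely many critical values and its gradient lines have finite length. So $\gamma$ consists of infinitely many arcs, on each of which $w$ moves monotonically between two critical values. Some regular level set is therefore crossed infinitely often. It has finitely many components, so $\gamma$ crosses one component $\Sigma$ twice in the same direction, at times differing by some $s_*>0$.

Near $\Sigma$, the functions $w$, $h^2$ and the spectrum of $L$ depend only on $s$. By analyticity, translation by $s_*$ preserves $w$ and $h^2$ and permutes the $\xi_i$. A multiple of $s_*$ is then a common period.

Following the normal geodesics for time $s_*$ maps $\Sigma$ to itself and preserves the unit normal. So this map is injective. Its Jacobian is the constant factor by which $h\prod b_i$ changes over that time. If $h\prod b_i$ has no zeros, the map is a diffeomorphism of the closed manifold $\Sigma$, and the factor is $1$.
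\end{proof}

\subsection{The Killing field is hypersurface orthogonal}
We shall use the following observation twice. Suppose that $K$ vanishes at a point where the only nonzero eigenvalues of $\nabla K$ are $\pm ic$, with $c>0$. Then the flow of $K$ has least period $2\pi/c$, because an isometry is determined by its differential at a fixed point. Hence $c$ is the same at all such points.

\begin{lemma}\label{twist}
$\Omega=0$ on $U$.
\end{lemma}

\begin{proof}
Otherwise choose $\gamma$ through a point where $\Omega\ne0$. Let $(s_0,s_1)$ be the maximal interval around that point on which $v>0$. By \eqref{kil} and \eqref{curv},
\[
\nabla_\nu(h\Omega)=-\frac{2y}v\,h\Omega .
\]
So $h\Omega$ is a parallel form times a positive, strictly decreasing function. By \eqref{PT}, $L=u+y/v$ on the image of $\Omega$.

If $h(s_0)\ne0$, then $y/v$ is not integrable at $s_0$, so $|\nabla K|$ is unbounded. If $h(s_1)\ne0$, then $u+y/v\to+\infty$ as $s\uparrow s_1$, which is impossible for a function $b_i'/b_i$. So $h$ vanishes at both ends.

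Since $uy/v=y+z/3$ is bounded, \eqref{KT} shows that $|h\Omega Y|\to|h'(s_k)|$ at $s_k$, for $k=0,1$ and every unit vector $Y$ in the image of $\Omega$. Hence the nonzero eigenvalues of $\nabla K$ at $\gamma(s_k)$ are $\pm i|h'(s_k)|$. It follows that $|h'(s_0)|=|h'(s_1)|$, which contradicts the strict decrease of $|h\Omega Y|$.
\end{proof}

\subsection{The system of ordinary differential equations}
Define
\begin{gather*}
\xi=\frac1N\sum\xi_i,\qquad \sigma=\frac1N\sum(\xi_i-\xi)^2,\qquad D=u-\xi,\qquad J=mv+u+N\xi,\\
\Lambda=P_T-P_\nu,\qquad G=P_T-v\xi=vD+y,\qquad \Theta=z-\beta G,\qquad Q=p+\beta v .
\end{gather*}
The functions $\Lambda$, $G$, $\Theta$ are analytic and periodic along $\gamma$. Let $r_i$ be the intrinsic Ricci curvature of the level set in the direction $Y_i$.

\begin{lemma}
The following equations hold along $\gamma$:
\begin{gather}
u'+Ju=-\lambda-my,\qquad v'+Jv=\mu w^{-2}-\lambda+2y,\label{uv}\\
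r_i=\lambda+\xi_i'+J\xi_i=z-(m+1)y+(\xi_i-u)(J-\xi_i-p),\label{r}\\
v'=pv+y-\Lambda,\qquad \xi'=D\xi+(\beta-1)\Lambda-\sigma,\label{vxi}\\
G'=-\Lambda D-\xi G+v\sigma,\label{G}\\
\Lambda'+(J+u)\Lambda=N\xi(v^2-v\xi+y)-Nv\sigma,\label{La}\\
Q'=\xi Q-\Theta-u^2-(\beta-1)v^2,\label{Q}\\
\Theta'=-(n-1)(\xi\Theta+\sigma Q).\label{Th}
\end{gather}
If $n=3$, then $\sigma\equiv\Theta\equiv0$. Whenever $\sigma\equiv0$,
\begin{equation}\label{con}
\Lambda(2z+2\beta y-\Theta)=4z(y+v^2)-v\xi(2z+N\Theta).
\end{equation}
\end{lemma}

\begin{proof}
The sectional curvatures of the planes $\nu\wedge T$, $\nu\wedge Y_i$, $T\wedge Y_i$ are $-u'-u^2$, $-\xi_i'-\xi_i^2$, $-u\xi_i$. So \eqref{uv} consists of the $TT$-component of \eqref{ric} and of \eqref{mu}. The first equality in \eqref{r} is the Gauss equation. The second follows from \eqref{uv} and \eqref{ricc}.

The first equation in \eqref{vxi} is the definition of $\Lambda$. Next,
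\[
m\Lambda=Ric(T,T)-Ric(\nu,\nu)=\sum(\xi_i'+\xi_i^2-u\xi_i).
\]
This gives the second equation in \eqref{vxi}. With \eqref{ricc} it also gives
\begin{equation}\label{aux}
\begin{gathered}
f=p\xi+(\beta-1)\Lambda,\qquad p'=-p(D+v)+\beta\Lambda-z,\\
D'=-D(p+\xi)+y-z+\sigma .
\end{gathered}
\end{equation}
Equations \eqref{G} and \eqref{Q} follow by substitution, using $y'=2y(p-v)$ and $zv=3yp$. For \eqref{La}, differentiate $\tr P=nP_T-\Lambda-NG$, and use $(\tr P)'=2(n-1)fv$ together with $P_T'=fv-\Lambda u$ from \eqref{PT}.

Put $W_\nu=W(T,\nu,T,\nu)$ and $W_i=W(T,Y_i,T,Y_i)$. For unit $a\perp T$, the quantity $W(T,a,T,a)$ equals $R(T,a,T,a)-(\beta-1)P(a,a)$ plus a term independent of $a$. Since $W$ is trace-free, we get
\[
W_\nu-W_i=\Theta+Q(\xi_i-\xi),\qquad W_\nu=\frac N{n-1}\Theta .
\]
If $n=3$, then $W=0$ and $N=1$, so $\Theta=\sigma=0$. In general $W(T,Y_i,T,\nu)=0$ and $\nabla_{Y_i}T=0$. Therefore
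\[
0=\operatorname{div}W(T,\nu,T)=W_\nu'+\sum\xi_i(W_\nu-W_i),
\]
which is \eqref{Th}.

Finally, let $\sigma\equiv0$. Then $z'=-(n-1)\xi\Theta-\beta(\Lambda D+\xi G)$. Differentiating $zv=3yp$ by means of \eqref{vxi} and \eqref{aux} gives
\[
vz'-\Lambda(z+3\beta y)+4zy+zv(4v-\xi)=0 .
\]
Substituting for $z'$ yields \eqref{con}.
\end{proof}

Evaluating the first equation of \eqref{uv} at a minimum of $h^2$, we note that
\begin{equation}\label{neg}
\text{if $h$ has no zeros along $\gamma$, then }\lambda<0 .
\end{equation}

\section{The case of a single principal curvature orthogonal to $K$}

In this section we exclude the case $\sigma\equiv0$. We write $\xi=b'/b$.

\subsection{Case I: $\Theta$ vanishes identically}
This case includes all three-dimensional manifolds.

\begin{proposition}\label{caseI}
It is impossible that $\sigma\equiv\Theta\equiv0$.
\end{proposition}

\begin{proof}
Work on an interval where $v$, $h$, $b$ do not vanish, with a dot for $d/d\log w$. Put
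\[
c=3/\beta,\qquad \rho=p/v,\qquad \eta=y/v^2,\qquad x=\xi/v .
\]
Since $z=3y\rho$, the equation $\Theta=0$ says that $G=c\rho y$, that is,
\[
x=1+\rho+(1-c\rho)\eta .
\]
Equation \eqref{con} becomes $\Lambda(1+c\rho)=c\rho v^2\big((1+c\rho)\eta+1-\rho\big)$. In particular $1+c\rho\neq0$, and
\[
\hat\Lambda:=\frac\Lambda{v^2}=c\rho(\eta+E),\qquad E=\frac{1-\rho}{1+c\rho}.
\]
Now \eqref{G} and \eqref{vxi} give
\begin{equation}\label{rho}
\dot\rho=\frac{2\rho(1-2\rho-c\rho^2)}{1+c\rho},\qquad
\dot\eta=2\eta(\hat\Lambda-1-\eta),
\end{equation}
while \eqref{La} becomes
\begin{equation}\label{La2}
\dot{\hat\Lambda}+\hat\Lambda\big(m+2+4\rho+2\eta-2\hat\Lambda+Nx\big)-Nx(1-x+\eta)=0 .
\end{equation}

Suppose first that $\rho$ is constant. If $\rho=0$, then $p=\Lambda=0$ and $v'=y$, contrary to periodicity. Otherwise $\rho\notin\{0,1\}$ by \eqref{rho}. Along $\gamma$, $h$ is a multiple of $w^{1+\rho}$ and $y$ is a multiple of $w^{2\rho-2}$. So $1$, $w^{-2}$ and $y$ are linearly independent. But \eqref{uv} gives
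\[
(1+\rho)(\mu w^{-2}-\lambda+2y)=-\lambda-my .
\]
Hence $\lambda=0$, contrary to \eqref{neg}.

So $\rho$ is not constant. Substitute \eqref{rho} in \eqref{La2}. The terms in $\eta^2$ cancel, leaving $A(\rho)\eta+B(\rho)=0$ with rational functions $A$ and $B$. We need only their behaviour as $\delta=1+c\rho\to0$. Put $e=1+1/c$. Then $E\sim e/\delta$ and $c\dot\rho\sim-2e/\delta$, and we find
\begin{align*}
A&=c\dot\rho+(N+2)c\rho(1-c\rho)E+O(1)\sim-\frac{2(N+3)e}\delta,\\
B&=c\rho\,\frac{dE}{d\rho}\,\dot\rho+O(\delta^{-2})\sim-\frac{2e^2}{\delta^3}.
\end{align*}
Thus $1/\eta$ is the rational function $F=-A/B\sim-(N+3)\delta^2/e$ of $\rho$. By \eqref{rho},
\[
\frac{dF}{d\rho}\,\dot\rho=(2-2c\rho E)F+2-2c\rho .
\]
This holds on an interval of values of $\rho$, hence as an identity of rational functions. As $\delta\to0$, the left side tends to $4(N+3)$ and the right side to $4$, a contradiction.
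\end{proof}

\subsection{Case II: $\Theta$ does not vanish identically}

\begin{proposition}\label{caseII}
It is impossible that $\sigma\equiv0$ and $\Theta\not\equiv0$.
\end{proposition}

\begin{proof}
Here $N\ge2$. By \eqref{Th}, $\Theta=c_0b^{1-n}$ with $c_0\ne0$. Since $\Theta$ is analytic and periodic, we may take $b$ positive, and $b$ is periodic. If $b$ were constant, then \eqref{vxi} and \eqref{con} would give $\Lambda=z=0$. Then $p=0$ and $v'=y$, contrary to periodicity. So $b$ is not constant.

\smallskip
\emph{Step 1: $h$ has zeros.} Locally $g=ds^2+h^2d\phi^2+b^2\tilde g$. So $r_i=\kappa/b^2$ for a constant $\kappa$, and \eqref{r} reads
\[
\xi'+J\xi=\kappa b^{-2}-\lambda .
\]
At a critical point of $b$ the left side is $\xi'$, or $2\xi'$ if $h$ vanishes there. Hence
\[
\kappa(\max b)^{-2}\le\lambda\le\kappa(\min b)^{-2},
\]
and so $\kappa\ge0$. If $\kappa=0$, then $\lambda=0$ and $w^mhb^N\xi$ is constant, hence zero. This would make $b$ constant. Therefore $\kappa>0$ and $\lambda>0$, and $h$ has zeros by \eqref{neg}.

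Let $s_0<s_1$ be consecutive zeros, with $h>0$ between them. By the observation preceding Lemma \ref{twist}, $h'(s_0)=-h'(s_1)>0$.

\smallskip
\emph{Step 2: $\Theta>0$, and $\xi$ vanishes at some $s_*\in(s_0,s_1)$.} By \eqref{r} and \eqref{aux},
\[
\kappa b^{-2}=z-(m+1)G-(N-1)\xi D,\qquad D'+uD=G-\xi D-z .
\]
Consequently
\[
(N-1)(hD)'=h(\kappa b^{-2}-N\Theta).
\]
We have $hD=h'$ at $s_0$ and $s_1$. Integrating over $[s_0,s_1]$ thus gives $c_0>0$. Multiplying by $2hD$ before integrating gives an identity of Kazdan-Warner type:
\[
0=\int_{s_0}^{s_1}\Big(\frac{h^2}{b^2}\Big)'\big(\kappa-Nc_0b^{3-n}\big)\,ds
=-N(n-3)c_0\int_{s_0}^{s_1}h^2b^{1-n}\xi\,ds .
\]
So $\xi$ has a zero $s_*$ in $(s_0,s_1)$.

\smallskip
\emph{Step 3: at every zero of $v$ in $(s_0,s_1)$ we have $\Lambda>0$ and $v'<0$.} At such a point $G=y$ and $z=\Theta+\beta y$. By \eqref{con},
\[
\Lambda=\frac{4y(\Theta+\beta y)}{\Theta+4\beta y}>y ,
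\]
and $v'=y-\Lambda<0$.

\smallskip
\emph{Step 4.} Put
\[
\Psi=v^2-v\xi+y,\qquad \Phi=w^mh^2b^N\Lambda,\qquad B=b'/h,\qquad a=w^mh^3b^{N-1}.
\]
By \eqref{La} and \eqref{vxi}, the pair $(\Phi,B)$ is a nonzero solution on $(s_0,s_1)$ of the linear system
\[
\Phi'=Na\Psi B,\qquad B'=(\beta-1)\Phi/a .
\]
We have $\Psi(s_*)>0$. Let $(s_-,s_+)$ be the maximal subinterval of $(s_0,s_1)$ containing $s_*$ on which $\Psi>0$. On it, $\Phi B$ is strictly increasing. Now $\Phi B=w^mhb^Nb'\Lambda$ vanishes at $s_0$, $s_*$ and $s_1$. So $s_\pm$ lie in $(s_0,s_1)$. Hence $\Psi(s_\pm)=0$, which means that
\[
v\xi>0\quad\text{at }s_-\text{ and at }s_+ .
\]

On $[s_-,s_+]$ the product $\Phi B$ vanishes only at $s_*$, and $\Phi(s_*)\ne0$ because $B(s_*)=0$. So $\Lambda$ has constant sign there, and $B$ is strictly monotone. Thus $\xi$, and hence $v$, has opposite signs at $s_-$ and $s_+$. By Step 3, applied at a zero of $v$ between them, the sign of $\Lambda$ is positive. Then $B$ increases, so $v(s_-)<0<v(s_+)$. This is impossible, since $v'<0$ at every zero of $v$.
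\end{proof}

\section{The case of several principal curvatures orthogonal to $K$}

Assume now that $\sigma\not\equiv0$. Then $h$ has no zeros. Indeed, $u\xi_i$ is bounded by \eqref{KT}, so at a zero of $h$ all the $\xi_i$ would vanish. They would then coincide everywhere by \eqref{ricc}. Thus $h>0$, and $\lambda<0$ by \eqref{neg}.

By Lemma \ref{twist}, $T$ is parallel on each regular level set, so the level set is locally a product $\mathbb R\times\Sigma'$. By \eqref{curv}, $L$ is a Codazzi tensor on $\Sigma'$, and its eigenvalues are constant there. Let $K_{ij}$ be the sectional curvatures of $\Sigma'$ in the frame $Y_i$. Split $r_i=r_i^0+r_i^1$, where $r_i^0$ is the sum of the $K_{ij}$ with $\xi_j=\xi_i$, and $r_i^1$ is the sum of the others. The next lemma rests on Cartan's computation for isoparametric hypersurfaces \cite{Car}.

\begin{lemma}\label{cartan}
The following hold.
\begin{enumerate}
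\item[{\rm (i)}] $\sum_ir_i^1=0$, and $r_i^1\le0$ when $\xi_i$ is the largest or the smallest eigenvalue. If $L$ has only two distinct eigenvalues, then all $r_i^1$ vanish.
\item[{\rm (ii)}] $b_i^2r_i^0$ is constant along $\gamma$. If $b_i$ has a zero, this constant is nonnegative.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Sigma'$, the array $L_{ijk}=\nabla_iL_{jk}=(\xi_j-\xi_k)\langle\nabla_{Y_i}Y_j,Y_k\rangle$ is totally symmetric. So it vanishes unless $\xi_i,\xi_j,\xi_k$ are distinct, and the sums below run over such triples. In particular, the eigenspaces are integrable with totally geodesic leaves.

Differentiating $L_{ijj}=0$ gives $\nabla_i\nabla_iL_{jj}=-2\sum_kL_{ijk}^2/(\xi_j-\xi_k)$. The Ricci identity gives $\nabla_i\nabla_iL_{jj}-\nabla_j\nabla_jL_{ii}=(\xi_j-\xi_i)K_{ij}$. Hence, for $\xi_i\neq\xi_j$,
\[
K_{ij}=\sum_k\frac{2L_{ijk}^2}{(\xi_i-\xi_k)(\xi_j-\xi_k)},\qquad\text{and so}\qquad
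r_i^1=-\sum_{j,k}\frac{L_{ijk}^2}{(\xi_i-\xi_j)(\xi_i-\xi_k)} .
\]
This proves (i), because the cyclic sum of $\frac1{(\xi_i-\xi_j)(\xi_i-\xi_k)}$ is zero.

The flow of $\nu$ maps the leaves of the $\xi_i$-eigenspace to one another by homotheties, with factor proportional to $b_i$. So if $\xi_j=\xi_i$ and $j\neq i$, the analytic function
\[
b_i^2K_{ij}=b_i^2R(Y_i,Y_j,Y_i,Y_j)+(b_i')^2
\]
is constant. At a zero of $b_i$ it is positive. This proves (ii).
\end{proof}

\begin{proposition}\label{caseIII}
It is impossible that $\sigma\not\equiv0$.
\end{proposition}

\begin{proof}
\emph{Case 1: no $b_i$ has a zero.} We may take all $b_i>0$. Since $\xi_i$ is periodic, $b_i$ is an eigenvector of the monodromy of \eqref{lin}. The ratio of two independent positive solutions is strictly monotone, so their multipliers differ. Hence $L$ has exactly two distinct eigenvalues. Neither multiplier is $1$, because $h\prod b_i$ is periodic.

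By Lemma \ref{cartan}, $r_i$ is a constant multiple of $b_i^{-2}$. By \eqref{r} it is periodic. So $r_i=0$. With $V=w^mh\prod b_i$, equation \eqref{r} now says that $(V\xi_i)'=-\lambda V>0$, contrary to periodicity.

\smallskip
\emph{Case 2: some $b_i$ has a zero.} By periodicity it has infinitely many. By Sturm's separation theorem, every $b_j$ then has a zero. So $r_j^0\ge0$ for all $j$.

Let $s_0=0$ and $s_1>0$ be consecutive zeros of $\prod b_i$. At both points $v=0$, since $v\xi_i$ is bounded. Hence also $p=u=Q=0$ there, by \eqref{zv}. Let $k$ be the number of $b_i$ vanishing at $0$. These $b_i$ are proportional to each other, so $1\le k\le N-1$. With $\theta=k/N\in(0,1)$,
\begin{equation}\label{exp}
J=\frac ks+O(1),\qquad \xi=\frac\theta s+O(1),\qquad \sigma=\frac{\theta(1-\theta)}{s^2}+O(s^{-1}).
\end{equation}

\emph{Step 1: $z\ge\beta y$ at $s=0$.} Let $\sum'$ denote the sum over the $N-k$ indices with $b_i(0)\ne0$. For small $s\ne0$, the omitted eigenvalue is the largest or the smallest. So $\sum'r_i\ge0$ by Lemma \ref{cartan}. Put $S=\sum'(\xi_i-u)$. By \eqref{r} and \eqref{ricc},
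\begin{align*}
{\textstyle\sum'}r_i&=S'+JS-(N-k)my,\\
S'&=(N-k)(z-y)-{\textstyle\sum'}(\xi_i-u)(\xi_i+p).
\end{align*}
Since $\sum'r_i\geq0$ on both sides of $0$, \eqref{exp} forces $S(0)=0$. Letting $s\to0$, we get
\[
0\le(k+1)S'(0)-(N-k)my\le(N-k)\big[(k+1)(z-y)-my\big].
\]
As $k+1\le N$, this gives $z\ge\beta y$.

\smallskip
\emph{Step 2: $\Theta\ge0$ for small $s>0$.} We have $Q=(\frac z{3y}+\beta)v$. At $s=0$, equation \eqref{Q} and the definition of $\Theta$ give
\[
\Theta=-(1-\theta)\Big(\frac z{3y}+\beta\Big)v',\qquad
\Theta=z-\beta y+\beta\theta v'\ge\beta\theta v' .
\]
If $\Theta(0)<0$, the first relation gives $v'(0)>0$, contradicting the second. So $\Theta(0)\ge0$.

If the claim fails, then by analyticity $\Theta\sim-cs^l$ with $c>0$ and $l\ge1$. By \eqref{Th} and \eqref{exp}, $Q\sim\tilde cs^{l+1}$, where
\[
\tilde c=\frac{l+(n-1)\theta}{(n-1)\theta(1-\theta)}\,c>c .
\]
But \eqref{Q} gives $Q'-\xi Q\le-\Theta$, so $(l+1-\theta)\tilde c\le c$. This is a contradiction.

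\smallskip
\emph{Step 3.} On $(0,s_1)$ put $b=(\prod|b_i|)^{1/N}$. Equations \eqref{Q} and \eqref{Th} become
\[
\Big(\frac Qb\Big)'=-\frac{\Theta+u^2+(\beta-1)v^2}b,\qquad
(b^{n-1}\Theta)'=-(n-1)b^{n-1}\sigma Q .
\]
At each end of the interval, $Q$ vanishes to order at least one and $b$ to order less than one. So $Q/b\to0$ at both ends. By Step 2, we have $Q<0$ and $\Theta\ge0$ for small $s>0$. As long as $Q<0$, the function $b^{n-1}\Theta$ is nondecreasing, so $\Theta\geq0$ and $Q/b$ keeps decreasing. Hence $Q/b$ cannot tend to $0$ at $s_1$, a contradiction.
\end{proof}

\section{The global classification}

Propositions \ref{caseI}, \ref{caseII} and \ref{caseIII} show that \eqref{ass} is impossible. This yields the main step of Theorem \ref{main}.

\begin{theorem}\label{static}
Under the hypotheses of Theorem \ref{main}, either $X$ is a gradient, or $X$ is parallel and $|X|^2=-m\lambda>0$.
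\end{theorem}

\begin{proof}
If $K\equiv0$, then $X$ is a gradient by \eqref{dec}. Otherwise $w$ is constant. Then $|K|$ is constant by \eqref{mu}, and the scalar curvature is constant by \eqref{ric}. So \eqref{Rv} reduces to $\Omega^*=0$. Hence $\Omega=0$, and $X=mK/w^2$ is parallel. Finally, $Ric(X,X)=0$ and \eqref{qe} give $|X|^2=-m\lambda$.
\end{proof}

For nontrivial gradient solutions $X=\nabla f$ with $m>1$, we use the following known results.
\begin{enumerate}
\item[(a)] If $M$ is closed, then $\lambda>0$ \cite{KK}, the universal cover is compact \cite{Qian}, and the scalar curvature is not constant \cite[Proposition 2.1]{CSW}.
\item[(b)] Let $n\ge4$ and $\lambda\ne0$, and let the Weyl curvature be harmonic. Near each point of a dense open set, $g$ is either a product of two Einstein metrics, or a warped product $dt^2+\psi^2(t)\bar g$ with $\bar g$ Einstein and $f=f(t)$ \cite[Theorem 5.1]{CLS}.
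\item[(c)] Let $M$ be complete and simply connected, with harmonic Weyl curvature and $W(\nabla f,\cdot,\nabla f,\cdot)=0$. Then globally $g=dt^2+\psi^2(t)\bar g$, with $\bar g$ Einstein and $f=f(t)$. This is the main theorem of \cite{HPW}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ is parallel and nonzero, the de Rham theorem and \eqref{qe} give type (2). If $X=0$ we have type (1). By Theorem \ref{static}, it remains to consider $X=\nabla f\not\equiv0$.

By (a) and analyticity, $\lambda>0$ and the scalar curvature is not constant on any open set. If $n\ge4$, the second alternative in (b) therefore holds, and $W(\nabla f,\cdot,\nabla f,\cdot)=0$. If $n=3$, this vanishing is automatic. Now apply (c) to the universal cover. It is closed and simply connected, so $t$ ranges over a compact interval and $\psi$ vanishes at both ends. Smoothness there forces $\bar g$ to be a round metric on $\mathbb S^{n-1}$. This is type (3).
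\end{proof}

In all three types $dX=0$. So Corollary \ref{horizon} is the case $m=2$.

\end{document}
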